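\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\Pl}{\cP_{\ln}}
\newcommand{\lnlap}{\mathcal{L}_{\Delta}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\begin{center}
{\bf\large A short proof of the representation theorem\\[2mm]
for the logarithmic diffusion equation}\\[4mm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Let $\lnlap$ be the operator with symbol $2\ln|\xi|$. We give a short proof of
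the theorem of Chen and V\'eron which identifies the strong solution of
$$\partial_tu+\lnlap u=0\ \ \text{in }(0,T)\times\R^N,\qquad u(0,\cdot)=f\ \ \text{in }\R^N$$
with the Riesz potential of order $2t$ of $f$. Existence comes from the
composition law of the Riesz kernels, and uniqueness from the conservation of
$|\xi|^{2t}\widehat u(t,\xi)$ away from $\xi=0$. No comparison principle or
barrier is needed, and uniqueness is obtained among solutions of arbitrary sign.
One constant and two lower bounds in the original statement are incorrect; we
prove corrected forms.
\end{abstract}

\tableofcontents

\section{Introduction}

For $N\geq1$, the logarithmic Laplacian of Chen and Weth \cite{CW} acts by
\begin{equation}\label{op}
\lnlap v(x)=c_N\int_{\R^N}\frac{v(x)1_{B_1}(z)-v(x+z)}{|z|^N}\dd z+\rho_Nv(x).
\end{equation}
Here $c_N=2/\omega_N$, where $\omega_N=2\pi^{N/2}/\Gamma(\frac N2)$ is the area
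of the unit sphere, and $\rho_N=2\ln2+\psi(\frac N2)+\psi(1)$ with
$\psi=\Gamma'/\Gamma$. This note concerns the problem
\begin{equation}\label{cauchy}
\left\{\begin{array}{ll}
\partial_tu+\lnlap u=0&\text{in }(0,T)\times\R^N,\\[1mm]
u(0,\cdot)=f&\text{in }\R^N,
\end{array}\right.\qquad 0<T\leq\tfrac N2.
\end{equation}

A nonnegative solution of the heat equation is determined by its initial values
through the Gaussian kernel, as Widder \cite{W} showed. This was extended to the
fractional Laplacian in \cite{BPSV,BSV} and to a large class of L\'evy operators
in \cite{GQSV}. These results do not cover $\lnlap$, since $|z|^{-N}$ is not
integrable at infinity. Problem \eqref{cauchy} was treated by Chen and V\'eron
\cite{CV}, who identified its diffusion kernel as the Riesz kernel
$$
\Pl(t,x)=\cP_0(t)|x|^{2t-N},\qquad
\cP_0(t)=\pi^{-\frac N2}4^{-t}\frac{\Gamma(\frac N2-t)}{\Gamma(t)},\qquad 0<t<\tfrac N2.
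$$
Later work has dealt with semilinear versions of \eqref{cauchy} \cite{CCHW} and
with the stationary fundamental solution \cite{L,KL}, which we do not discuss.

We write $\jb x=1+|x|$ and $u(t)=u(t,\cdot)$, and denote by $\sL$ the space of
measurable functions with
$$\norm v:=\int_{\R^N}|v(x)|\jb x^{-N}\dd x<\infty.$$
A function $v$ is Dini continuous at $x$ if
$\int_0^1\sup_{|y-x|\leq r}|v(y)-v(x)|\frac{\dd r}r<\infty$. The notion of
solution is that of \cite[Definition 1.2]{CV}.

\begin{definition}
A strong solution of \eqref{cauchy} is a function $u\in\cC([0,T)\times\R^N)$
such that $\partial_tu\in\cC((0,T)\times\R^N)$, each $u(t)$ with $t>0$ lies in
$\sL$ and is Dini continuous at every point, and \eqref{cauchy} holds pointwise.
\end{definition}

Our aim is the main result of \cite{CV}, Theorem 1.3 there, in the following
form. The notation $X\asymp Y$ means $c^{-1}Y\leq X\leq cY$.

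\begin{theorem}\label{main}
Let $0<T\leq\frac N2$ and let
$f\in\cC(\R^N)\cap L^1(\R^N,\jb x^{2T-N}\dd x)$ be nonnegative. Then
\eqref{cauchy} has exactly one strong solution. It is given for $t>0$ by
\begin{equation}\label{rep}
u_f(t,x)=\cP_0(t)\int_{\R^N}|x-y|^{2t-N}f(y)\dd y,
\end{equation}
and is positive there unless $f\equiv0$. For every $x$, the integral
\eqref{rep} satisfies
\begin{equation}\label{blow}
\lim_{t\to(\frac N2)^-}(N-2t)u_f(t,x)
=\frac{2}{(4\pi)^{\frac N2}\Gamma(\frac N2)}\norm f_{L^1},
\end{equation}
where both sides may be infinite if $T<\frac N2$. Moreover, the following
bounds hold in $(0,T)\times\R^N$.\smallskip

\noindent(i) If $f\not\equiv0$ and $f\leq M\jb x^\tau$ with $\tau<-N$, then,
with $c=c(N,f)$,
$$\frac1c\,\cP_0(t)\jb x^{2t-N}\leq u_f(t,x)\leq c\,\frac{\cP_0(t)}t\jb x^{2t-N}.$$

\noindent(ii) If $M^{-1}\jb x^\tau\leq f\leq M\jb x^\tau$ with
$-N<\tau\leq-2T$, then, with $c=c(N,M,\tau)$,
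$$u_f(t,x)\asymp\frac{\cP_0(t)}{t\,|2t+\tau|}\jb x^{2t+\tau}.$$

\noindent(iii) If $M^{-1}\jb x^{-N}\leq f\leq M\jb x^{-N}$, then, with
$c=c(N,M)$,
$$u_f(t,x)\asymp\cP_0(t)\Big(\frac1{t(N-2t)}+\ln(e+|x|)\Big)\jb x^{2t-N}.$$
\end{theorem}

By linearity, existence and uniqueness extend to data of either sign. Since
$u_f(t)$ turns out to be locally H\"older continuous, the theorem is also true
if the Dini condition is imposed locally uniformly.

The statement in the arXiv version of \cite{CV} cannot be proved exactly as
printed. The differences are as follows.\smallskip

\noindent(a) The factor $\Gamma(\frac N2)$ in \eqref{blow} is missing there.\smallskip

\noindent(b) The lower bounds printed in (i) and (iii) are constant multiples of
$\frac{\cP_0(t)}t\jb x^{2t-N}$ and of
$\frac{\cP_0(t)}t\jb x^{2t-N}\ln(e+|x|)$. Both are false near $t=0$. Indeed
$\cP_0(t)/t\to c_N$ and $u_f(t,x)\to f(x)$, so they would give
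$f\geq c\jb x^{-N}$ and $f\geq c\jb x^{-N}\ln(e+|x|)$ respectively, against the
hypotheses. On each interval $[t_0,T)$ with $t_0>0$ they follow from our
bounds.\smallskip

\noindent(c) The integrability of $f$ forces $\tau<-2T$ in (ii) and
$T<\frac N2$ in (iii), so that $|2t+\tau|$, respectively $N-2t$, stays between
positive constants. Hence we recover the remaining printed bounds, namely
$u_f\asymp\frac{\cP_0(t)}t\jb x^{2t+\tau}$ in (ii) and
$u_f\leq c\frac{\cP_0(t)}t\jb x^{2t-N}\ln(e+|x|)$ in (iii). Their constants
depend also on $T$, and our two-sided estimates show that they must. The
corresponding terminal growth rates also appear in \cite{CCHW}.\medskip

The uniqueness proof in \cite{CV} follows the scheme of \cite{BPSV} and applies
to nonnegative solutions. It tests the equation against
$\Pl(t_0-t)*\theta$, which decays more slowly than $|x|^{-N}$. This calls for
an a priori bound on $u$ with a stronger weight, obtained from a comparison
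principle, a barrier and approximation of the data, and then for cut-off
estimates in three regions. We test instead against $(-\Delta)^t\zeta$, where
$\widehat\zeta$ has compact support away from the origin. This solves the same
adjoint equation and stays in the Schwartz class, so none of those steps is
needed. The test gives
\begin{equation}\label{law}
|\xi|^{2t}\,\widehat{u(t)}=\widehat f\qquad\text{in }\mathcal D'(\R^N\setminus\{0\}).
\end{equation}
Nothing is lost at $\xi=0$, because $\sL$ contains no nonzero polynomial.

Several ingredients are borrowed. Test functions of this kind go back to
Lizorkin, and Lee \cite{L} applied them to the stationary equation.
Lemma \ref{gen} adapts the expansion in \cite{CW}; for Riesz potentials see also
\cite{C}. Lemma \ref{sym} is the usual argument that an operator with a maximum
principle is closable. The tail bound of Section \ref{pos} is used in \cite{CV}
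in the study of initial traces. The category argument of Section \ref{sign}
follows a classical pattern from the uniqueness theory of trigonometric series.
We have not found uniqueness for strong solutions of arbitrary sign proved
elsewhere.

Section 2 shows that $u_f$ is a strong solution and gives two auxiliary
formulas. Section 3 establishes \eqref{law} and completes the proof of
Theorem \ref{main}.

\section{Basic properties}

We put $(v,\varphi)=\int v\varphi\dd x$ and
$\cF\varphi(\xi)=\widehat\varphi(\xi)=\int e^{-ix\cdot\xi}\varphi(x)\dd x$. The
Schwartz class is $\cS$, and $c$ is a positive constant which may change from
line to line. We often use $\jb x\leq\jb{x-y}\jb y$.

\subsection{The diffusion kernel}

We take for granted the two classical identities for Riesz kernels
\cite[Chapter V, \S1.1]{S}. For $t,h>0$ with $t+h<\frac N2$ and $\varphi\in\cS$,
\begin{equation}\label{riesz}
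\Pl(h)*\Pl(t)=\Pl(t+h),\qquad
\Pl(t)*\varphi=\cF^{-1}\big(|\xi|^{-2t}\widehat\varphi\big).
\end{equation}
The function
$$a(t)=\frac{4^{-t}\,\Gamma(\frac N2-t)}{\Gamma(\frac N2)\,\Gamma(1+t)}$$
is smooth on $[0,\frac N2)$, and direct computation gives
\begin{equation}\label{a}
a(0)=1,\qquad a'(0)=-\rho_N,\qquad\cP_0(t)=c_N\,t\,a(t),\qquad
\int_{B_r}\Pl(t,z)\dd z=a(t)r^{2t}.
\end{equation}

\begin{lemma}\label{gen}
If $v$ is Dini continuous at $x$ and $v\in L^1(\R^N,\jb y^{2\delta-N}\dd y)$ for
some $\delta>0$, then
$$\Pl(h)*v(x)=v(x)-h\,\lnlap v(x)+o(h)\qquad\text{as }h\to0^+.$$
\end{lemma}

\begin{proof}
By \eqref{a},
$$\Pl(h)*v(x)=a(h)\Big(v(x)-h\,c_N\int_{\R^N}
\frac{v(x)1_{B_1}(z)-v(x+z)}{|z|^N}\,|z|^{2h}\dd z\Big).$$
The integral tends to the one in \eqref{op} by dominated convergence, and
$a(h)=1-\rho_Nh+o(h)$.
\end{proof}

In particular, differentiating the second identity in \eqref{riesz} at $t=0$
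gives the symbol:
\begin{equation}\label{symbol}
\lnlap\varphi=\cF^{-1}\big(2\ln|\xi|\,\widehat\varphi\big),\qquad\varphi\in\cS.
\end{equation}

\begin{proposition}\label{exist}
Under the assumptions of Theorem \ref{main}, the function $u_f$, with
$u_f(0)=f$, is a strong solution of \eqref{cauchy}.
\end{proposition}

\begin{proof}
{\it Step 1: regularity.} Fix $R>0$ and let $x\in B_R$. Write $f=f_1+f_2$ with
$f_1,f_2\geq0$, $f_1\in\cC_c(\R^N)$ and $f_2=0$ in $B_{R+1}$.

For $|y|\geq R+1$ and $0\leq t\leq T'<T$, the kernel $\Pl(t,x-y)$ and its first
derivatives in $(t,x)$ are bounded by $c\jb y^{2T-N}$. Hence
$u_{f_2}\in\cC^1([0,T)\times B_R)$, and it vanishes at $t=0$ since $\cP_0(0)=0$.

Next, $u_{f_1}(t,x)=\int_{B_\varrho}\Pl(t,z)f_1(x-z)\dd z$ for a fixed large
$\varrho$, so $u_{f_1}$ and $\partial_tu_{f_1}$ are continuous for $t>0$. By
\eqref{a}, the mass of $\Pl(t)$ in each ball $B_r$ tends to $1$ as $t\to0$.
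Thus $u_{f_1}(t)\to f_1$ uniformly in $B_R$. Finally, with $\gamma=N-2t$ and
$\alpha=\min\{t,1\}$,
$$r^{-\gamma}-s^{-\gamma}\leq r^{-\gamma}\min\Big\{1,\gamma\,\frac{s-r}r\Big\}
\leq c\,(s-r)^\alpha r^{-\gamma-\alpha}\qquad\text{for }0<r\leq s.$$
As $\gamma+\alpha<N$, it follows that $u_{f_1}(t)$ is $\alpha$-H\"older
continuous.\smallskip

\noindent{\it Step 2: the equation.} By \eqref{riesz} and Tonelli's theorem,
$u_f(t+h)=\Pl(h)*u_f(t)$ when $t+h<T$. The left side is finite at $x=0$, so
$u_f(t)\in L^1(\R^N,\jb y^{2h-N}\dd y)\subset\sL$. Lemma \ref{gen} applied to
$v=u_f(t)$ now gives $\partial_tu_f=-\lnlap u_f$ at every point.
\end{proof}

The bounds (i)--(iii) will come from one estimate.

\begin{lemma}\label{conv}
If $0<t<\frac N2$ and $2t+\tau<0$, then, with $c=c(N,\tau)$,
$$\int_{\R^N}|x-y|^{2t-N}\jb y^\tau\dd y\asymp
\frac{\jb x^{2t+\tau}}{t\,|2t+\tau|}
+\jb x^{2t-N}\int_{|y|<\jb x}\jb y^\tau\dd y.$$
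\end{lemma}

\begin{proof}
On the ball $|x-y|<\frac12\jb x$ we have $\jb y\asymp\jb x$, so its contribution
is $\asymp t^{-1}\jb x^{2t+\tau}$. Let $D=\max\{\jb x,|y|\}$. Then
$|x-y|\leq2D$ everywhere, and $|x-y|\geq D/3$ outside that ball. The integral is
therefore comparable to
$$\frac{\jb x^{2t+\tau}}t+\int_{\R^N}D^{2t-N}\jb y^\tau\dd y.$$
In this last integral, the region $|y|<\jb x$ gives the second term of the
statement, and its complement contributes
$\asymp|2t+\tau|^{-1}\jb x^{2t+\tau}$. It remains to note that
$\frac1t+\frac1{|2t+\tau|}=\frac{|\tau|-t}{t|2t+\tau|}$ and
$|\tau|-t\asymp1$.
\end{proof}

\subsection{Integration by parts}

Write $\lnlap v=Av-J*v+\rho_Nv$, where
$$Av(x)=c_N\int_{B_1}\frac{v(x)-v(x+z)}{|z|^N}\dd z,\qquad
J(z)=c_N|z|^{-N}1_{\{|z|\geq1\}}.$$
We have $|A\varphi(x)|\leq c\sup_{B_1(x)}|\nabla\varphi|$ and
$J(x-y)\leq c\jb x^{-N}\jb y^N$. Hence
\begin{equation}\label{decay}
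|\lnlap\varphi(x)|\leq c\jb x^{-N}\sup_y\,\jb y^{2N+1}
\big(|\varphi(y)|+|\nabla\varphi(y)|\big),\qquad\varphi\in\cS.
\end{equation}

\begin{lemma}\label{sym}
If $v\in\sL$ is Dini continuous at every point and $\lnlap v$ is continuous,
then $(\lnlap v,\varphi)=(v,\lnlap\varphi)$ for all
$\varphi\in\cC_c^\infty(\R^N)$.
\end{lemma}

\begin{proof}
For a locally uniform Dini condition this is Fubini's theorem. In general,
$J*v$ is continuous and $(J*v,\varphi)=(v,J*\varphi)$. So $Av$ is continuous,
and only $A$ has to be considered.

Let $V(x)=\int v(x+y)\varphi(y)\dd y$, a smooth function with
$AV(0)=(v,A\varphi)$, and let $V_n$ be Riemann sums for this integral. They are
finite combinations of translates of $v$, so the $AV_n$ are Riemann sums for
$\int Av(x+y)\varphi(y)\dd y$. Thus $w_n=V_n-V\to0$ and $Aw_n\to H$ locally
uniformly, where $H$ is continuous and $H(0)=(Av,\varphi)-(v,A\varphi)$.

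For $\varepsilon>0$, the function $w_n+\varepsilon|x|^2$ attains its minimum
over $\overline B_2$ at points $x_n\to0$. Since $A|x|^2=-1$, this gives
$Aw_n(x_n)\leq\varepsilon$ for large $n$. Hence $H(0)\leq0$, and replacing $v$
by $-v$ yields $H(0)=0$.
\end{proof}

\section{The Cauchy problem}

\subsection{A conservation law}

For a strong solution, $\lnlap u=-\partial_tu$ is continuous. By
Lemma \ref{sym}, for $0<t_1<t_2<T$,
\begin{equation}\label{weak}
(u(t_2),\varphi)-(u(t_1),\varphi)=-\int_{t_1}^{t_2}(u(t),\lnlap\varphi)\dd t
\qquad\text{for all }\varphi\in\cC_c^\infty(\R^N).
\end{equation}
Elements of $\sL$ are tempered distributions, so we may set
$$g_u(t)=|\xi|^{2t}\,\widehat{u(t)}\in\mathcal D'(\R^N\setminus\{0\}).$$
This determines $u(t)$, because
\begin{equation}\label{liouville}
v\in\sL\ \text{ and }\ \widehat v=0\text{ in }\R^N\setminus\{0\}
\quad\Longrightarrow\quad v=0.
\end{equation}
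Indeed such a $v$ is a polynomial, and a nonzero polynomial has $\norm v=\infty$.

\begin{lemma}\label{cons}
Let $I$ be a compact interval and let $u\in\cC(I\times\R^N)$ satisfy
\eqref{weak} for $t_1,t_2\in I$. If $u(t)\in\sL$ for all $t\in I$ and
$\int_I\norm{u(t)}\dd t<\infty$, then $g_u$ is constant on $I$.
\end{lemma}

\begin{proof}
By \eqref{decay} and density, \eqref{weak} holds for all $\varphi\in\cS$. Take
$\theta\in\cC_c^\infty(\R^N\setminus\{0\})$ and put
$$\zeta_s=\cF\big(|\xi|^{2s}\theta\big),\qquad G(t,s)=(u(t),\zeta_s).$$
The curve $s\mapsto\zeta_s$ is smooth in $\cS$, and
$\partial_s\zeta_s=\lnlap\zeta_s$ by \eqref{symbol}. Applied to $\zeta_s$ and to
$\partial_s\zeta_s$, identity \eqref{weak} shows that $G$ and $\partial_sG$ are
continuous in $t$, uniformly for $s\in I$. They are thus continuous on
$I\times I$, and \eqref{weak} reads $\partial_tG+\partial_sG=0$. So $G$ is
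$\cC^1$ and $G(t,t)$ is constant. But $G(t,t)$ is the value of $g_u(t)$ on
$\theta$.
\end{proof}

\subsection{Nonnegative strong solutions}\label{pos}

If $u\geq0$ is a strong solution with $f\in\sL$, one test function is enough to
obtain \eqref{law}. Choose $0\leq\varphi\in\cC_c^\infty(B_1)$ with integral $1$.
For $|x|\geq2$ we have $\lnlap\varphi(x)=-J*\varphi(x)\leq-c_N\jb x^{-N}$, so
\eqref{weak} gives
$$c_N\int_{t_1}^{t_2}\!\!\int_{|x|\geq2}u\,\jb x^{-N}\dd x\dd t\leq
(u(t_2)-u(t_1),\varphi)+\int_{t_1}^{t_2}\!\!\int_{B_2}u\,\lnlap\varphi\dd x\dd t.$$
The right side stays bounded as $t_1\to0$, because $u$ is continuous. Hence
$\int_0^{t_2}\norm{u(t)}\dd t<\infty$, identity \eqref{weak} extends to $t_1=0$,
and Lemma \ref{cons} on $[0,t_2]$ gives \eqref{law}.

With \eqref{liouville}, this already proves uniqueness among nonnegative
solutions, the class treated in \cite{CV}.

\subsection{Strong solutions of arbitrary sign}\label{sign}

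Without a sign condition we only know that $\norm{u(t)}$ is finite for each $t$.
Baire's theorem shows that this suffices.

\begin{proposition}\label{uniq}
Every strong solution of \eqref{cauchy} with $f\in\sL$ satisfies \eqref{law}
for $0\leq t<T$.
\end{proposition}

\begin{proof}
{\it Step 1: smoothing.} Fix a real even $\sigma\in\cC_c^\infty(\R^N)$ with
$\widehat\sigma>0$, for instance $\sigma=e^{-|x|^2}(\beta*\beta)$ with
$0\not\equiv\beta\in\cC_c^\infty(\R^N)$ real and even. Let $k=2N+1$ and
$$K_s=\cF^{-1}\big(|\xi|^{2k+2s}\,\widehat\sigma\big),\qquad|s|\leq\tfrac N2.$$
Then $K_0=(-\Delta)^k\sigma\in\cC_c^\infty(\R^N)$, and $K_s(x)$ is continuous in
$(s,x)$. The derivatives of $\widehat{K_s}$ up to order $2N+1$ are bounded in
$L^1$, so $|K_s(x)|\leq c\jb x^{-2N-1}$ uniformly in $s$. Thus, for $v\in\sL$,
\begin{equation}\label{young}
\norm{v*K_s}\leq\norm v\int_{\R^N}|K_s(z)|\jb z^N\dd z\leq c\norm v.
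\end{equation}
Moreover $v*K_s(x)$ is continuous in $(s,x)$, and by Fubini's theorem the
Fourier transform of $v*K_s$ equals $\widehat{K_s}\,\widehat v$ away from the
origin.

Put $U(t)=u(t)*K_0$. This function is continuous on $[0,T)\times\R^N$, and it
satisfies \eqref{weak}, as one sees by testing $u$ with $K_0*\varphi$. For
$t,r\in[0,T)$ we have
\begin{equation}\label{equiv}
g_u(t)=g_u(r)\quad\Longleftrightarrow\quad U(t)=u(r)*K_{r-t}.
\end{equation}
Indeed, away from the origin the two functions on the right have Fourier
transforms $\widehat{K_{-t}}\,g_u(t)$ and $\widehat{K_{-t}}\,g_u(r)$. As
$\widehat{K_{-t}}>0$ there, \eqref{equiv} follows from \eqref{liouville}. For
fixed $r$, both functions are continuous in $(t,x)$. Therefore {\it the level
sets of $g_u$ are closed in $[0,T)$.}\smallskip

\noindent{\it Step 2: $g_u$ is constant.} Let $E$ be the set of points of
$(0,T)$ near which $g_u$ is not constant. It is closed in $(0,T)$. Suppose that
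$E\neq\emptyset$. The sets $\{t\in E:\norm{u(t)}\leq n\}$ cover $E$, and are
closed in $E$ by Fatou's lemma. By Baire's theorem there are $n$ and a compact
interval $I\subset(0,T)$, with a point of $E$ in its interior, such that
$\norm{u(r)}\leq n$ for $r\in E\cap I$.

Given $t\in I$, let $r$ be a point of $E\cap I$ nearest to $t$. Strictly between
$t$ and $r$ the map $g_u$ is locally constant, hence constant, and so
$g_u(t)=g_u(r)$ by Step 1. Now \eqref{equiv} and \eqref{young} give
$\norm{U(t)}\leq cn$ for all $t\in I$. By Lemma \ref{cons},
$g_U=\widehat{K_0}\,g_u$ is constant on $I$. Then so is $g_u$, which contradicts
the choice of $I$.

Thus $E$ is empty and $g_u$ is constant on $(0,T)$. By Step 1 its value is
$g_u(0)=\widehat f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{exist}, $u_f$ is a strong solution, and its positivity is
clear from \eqref{rep}. If $u$ is another one, then $g_u(t)=g_{u_f}(t)$ by
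Proposition \ref{uniq}, so $u=u_f$ by \eqref{liouville}.\smallskip

\noindent{\it Proof of \eqref{blow}.} As $t\to(\frac N2)^-$,
$$(N-2t)\cP_0(t)=2\pi^{-\frac N2}4^{-t}\,\frac{\Gamma(\frac N2-t+1)}{\Gamma(t)}
\longrightarrow\frac2{(4\pi)^{\frac N2}\Gamma(\frac N2)}.$$
Also $\int|x-y|^{2t-N}f(y)\dd y\to\norm f_{L^1}$. If $f\notin L^1$, this is
Fatou's lemma. If $f\in L^1$, it is dominated convergence, since $f$ is locally
bounded and $|z|^{2t-N}\leq1+|z|^{-N/2}1_{B_1}(z)$ for $t\geq\frac N4$.\smallskip

\noindent{\it Proof of (i)--(iii).} The inequality $|x-y|\leq\jb x\jb y$ gives
$u_f(t,x)\geq\norm f\,\cP_0(t)\jb x^{2t-N}$, which is the lower bound in (i).
The other bounds follow from Lemma \ref{conv} and
$$\int_{|y|<\jb x}\jb y^\tau\dd y\asymp
\left\{\begin{array}{ll}
1&\text{if }\tau<-N,\\
\jb x^{N+\tau}&\text{if }-N<\tau<0,\\
\ln(e+|x|)&\text{if }\tau=-N.
\end{array}\right.$$
In (i) we use $|2t+\tau|\geq|\tau|-N$. In (ii) the second term of
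Lemma \ref{conv} is absorbed by the first, since $t|2t+\tau|\leq N^2$.
\end{proof}

\end{document}
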